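\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Accuracy of Chebyshev's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chebyshev's method bounds $\psi(x)/x$ from below or above by means of a
finite combination of factorials. We determine the exponent with which its
best constants approach $1$. For weights supported in $[1,N]$ the least
error is $N^{\Theta-1+o(1)}$, where $\Theta$ is the supremum of the real
parts of the zeros of $\zeta(s)$. Thus it is $N^{-1/2+o(1)}$ exactly when the
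Riemann hypothesis holds. For $n$ nonzero weights, placed freely, the least
error is $n^{-1+o(1)}$ unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

Chebyshev's estimates \cite{Ch} for $\psi(x)=\sum_{n\le x}\Lambda(n)$ use
only Stirling's formula and the identity
$\log\fl{x}!=\sum_n\Lambda(n)\fl{x/n}$. Many authors have improved his
constants by using more factorials (see the surveys \cite{D} and \cite{G}).
Our subject is how much accuracy a given supply of factorials can buy.

The simplest case is that of $\fl{x}-2\fl{x/2}$. This function takes only
the values $0$ and $1$, and equals $1$ on $[1,2)$. Hence
\[
\psi(x)-\psi(x/2)\le \log\frac{\fl{x}!}{(\fl{x/2}!)^2}\le\psi(x),
\]
and the limit points of $\psi(x)/x$ lie between $\log 2$ and $2\log 2$.

In general, for a finitely supported $f\colon\mathbb N\to\mathbb R$, put
\[
E_f(x):=\sum_k f(k)\Big\lfloor\frac xk\Big\rfloor,\qquad
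A(f):=-\sum_k\frac{f(k)\log k}{k},\qquad \|f\|:=\sum_k|f(k)|.
\]
We call $f$ a \emph{scheme} if $\sum_k f(k)/k=0$. For a scheme,
\begin{equation}\label{frac}
E_f(x)=-\sum_k f(k)\{x/k\}.
\end{equation}
So $E_f$ is periodic, vanishes on $[0,1)$, depends only on $\fl x$, and
satisfies $|E_f|\le\|f\|$. If $f$ is supported in $[1,N]$ and $x\ge N\ge2$,
then
\begin{equation}\label{cheb}
\sum_n\Lambda(n)E_f(x/n)=\sum_k f(k)\log\fl{x/k}!=A(f)x+O(\|f\|\log x).
\end{equation}

A scheme is a \emph{lower scheme} if $E_f(x)\le1$ for all $x\ge0$. It gives
$\liminf\psi(x)/x\ge A(f)$, and we define its \emph{error} to be $1-A(f)$.
A scheme is an \emph{upper scheme} of length $L\in\{2,3,\dots\}$ if
$E_f(x)\ge0$ for all $x\ge0$ and $E_f(x)\ge1$ for $1\le x<L$. It gives
$\limsup\psi(x)/x\le\frac{L}{L-1}A(f)$, and its error is
$\frac{L}{L-1}A(f)-1$. (See \cite[Theorem 3.1]{G} for these deductions.)
Table~\ref{tab} lists four classical schemes of both kinds, the last being
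Chebyshev's. We write $\delta_k$ for the indicator function of $\{k\}$.

\begin{table}[h]
\caption{Some classical schemes (values truncated)}\label{tab}
\begin{tabular}{lccc}
$f$ & $L$ & $A(f)$ & $\frac{L}{L-1}A(f)$\\[2pt]
$\delta_1-2\delta_2$ & 2 & 0.6931 & 1.3862\\
$\delta_1-\delta_2-2\delta_3+\delta_6$ & 3 & 0.7803 & 1.1705\\
$\delta_1-\delta_2-\delta_3-\delta_4+\delta_{12}$ & 4 & 0.8522 & 1.1363\\
$\delta_1-\delta_2-\delta_3-\delta_5+\delta_{30}$ & 6 & 0.9212 & 1.1055
\end{tabular}
\end{table}

The error has a useful integral representation. For
$L\in\{2,3,\dots,\infty\}$, let $\chi_L$ be the indicator function of $[1,L)$
and put
\[
D_L(f):=\int_1^\infty|E_f(x)-\chi_L(x)|\,\frac{dx}{x^2}.
\]
For $\Re s>1$, termwise integration gives
\begin{equation}\label{mellin}
\int_1^\infty E_f(x)x^{-s-1}\,dx=\frac{\zeta(s)}{s}\sum_k f(k)k^{-s}.
\end{equation}
If $f$ is a scheme, then $E_f$ is bounded and \eqref{mellin} persists for
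$\Re s>0$. Letting $s\to1$, we obtain

\begin{proposition}\label{rep}
Every scheme satisfies $A(f)=\int_1^\infty E_f(x)x^{-2}\,dx$. The error of a
lower scheme is $D_\infty(f)$, and that of an upper scheme of length $L$ is
$\frac{L}{L-1}D_L(f)$.
\end{proposition}

Let $\Delta_-(N)$ and $\Delta_+(N)$ be the infima of the errors of the lower
and the upper schemes supported in $[1,N]$. Define $\Delta_-^*(n)$ and
$\Delta_+^*(n)$ likewise for schemes with at most $n$ nonzero weights, with
no restriction on their positions.

Sylvester \cite{Sy} found new schemes and an iterative way of using them,
and Costa Pereira \cite{CP} carried such computations much further. Diamond
and Erd\H os \cite{DE}, following unpublished work of Erd\H os and Kalm\'ar
and of Rosser, showed that Chebyshev's approach gives constants arbitrarily
close to $1$. Their proof uses the prime number theorem and truncations of
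the M\"obius function $\mu$, and their theorem is qualitative. More recently,
the search for the best lower scheme has become a test problem for
computer-assisted optimization, first in \cite{GGTW} and then, with a cap on
the number of weights, in \cite[Appendix A.8]{BKPZ}. We know of no earlier
determination of the rate at which the optimal constants tend to $1$.

Since $\sum_k\mu(k)\fl{x/k}=1$ for $x\ge1$, one might expect good schemes to
be close to truncations of $\mu$. The sign conditions prevent this, as we
show in Section~\ref{sec:lower}.

\begin{theorem}\label{trunc}
A lower or upper scheme $f$ supported in $[1,N]$, with error $\Delta$,
satisfies
\[
\sum_{N/2<p\le N}|f(p)|\ll 1+N\Delta .
\]
In particular, if $N$ is large and $f(p)=\mu(p)$ for all primes $p<N$, then
$\Delta\gg1/\log N$.
\end{theorem}

Two questions remain: (1) How small can the error be for a given range $N$?
(2) How small can it be for a given number $n$ of weights? \emph{The exponent
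in (1) is governed by the zeros of $\zeta(s)$, while the exponent in (2) does
not depend on them.} Let $\Theta\in[\frac12,1]$ be the supremum of the real
parts of the zeros.

\begin{theorem}\label{upper}
For every $\eps>0$ we have $\Delta_\pm(N)\ll_\eps N^{\Theta-1+\eps}$. Also
$\Delta_\pm(N)\ll\exp(-c\sqrt{\log N})$ for an absolute constant $c>0$.
\end{theorem}

Theorem~\ref{upper} is proved in Section~\ref{sec:upper}. The main difficulty
is that the sign conditions must hold over a whole period of $E_f$, whose
length can be exponential in $N$. In Section~\ref{sec:ext} we show that it is
enough to verify them for $x<K$, where the weights lie in $[1,K]$, at a cost
of $O(\|f\|K^{-1}\log K)$ in the error. In Section~\ref{sec:thin} we replace
$\mu$ by a sparse function of small norm, which makes this cost acceptable.

The matching lower bound, proved in Section~\ref{sec:lower}, needs no sign
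condition.

\begin{theorem}\label{lower}
Let $\rho$ be a nontrivial zero of $\zeta(s)$, with real part $\beta$ and
multiplicity $m$. For all $N\ge N_0(\rho)$, all schemes $f$ supported in
$[1,N]$, and all $L\in\{2,3,\dots,\infty\}$,
\[
D_L(f)\gg_\rho N^{\beta-1}(\log N)^{m-1}.
\]
\end{theorem}

\begin{cor}\label{cor}
We have $\Delta_\pm(N)=N^{\Theta-1+o(1)}$ and $\Delta_\pm(N)\gg N^{-1/2}$.
For either sign, the Riemann hypothesis holds if and only if
$\Delta_\pm(N)=N^{-1/2+o(1)}$.
\end{cor}

\begin{theorem}\label{terms}
Unconditionally,
\[
\frac1n\ll\Delta^*_\pm(n)\ll\frac{(\log n)^6}{n}\qquad(n\ge2).
\]
If $\Theta<1$, the exponent $6$ may be replaced by $3$.
\end{theorem}

The bound $\Theta\le7/8$ is asserted in the recent preprint \cite{O}, and a
proof of the Riemann hypothesis has been announced in \cite{Al}. We have not
checked these claims and do not use them. The first would give
$\Delta_\pm(N)\le N^{-1/8+o(1)}$, and the second would fix the exponent in
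Corollary~\ref{cor} at $-1/2$.

The lower bound in Theorem~\ref{terms} is elementary, and we prove it here.
Let $f$ be a scheme with at most $n$ nonzero weights. Put $H=E_f-\chi_L$ and
$d(j)=H(j)-H(j-1)$. Then $d=1*f-\delta_1+\delta_L$, where $*$ is Dirichlet
convolution and $\delta_\infty=0$. So $f-\mu_L=\mu*d$, where
$\mu_L=\mu*(\delta_1-\delta_L)$. Since $H(0)=0$ and
$D_L(f)=\sum_{j\ge1}|H(j)|/(j(j+1))$, we have
\[
\sum_{k\le Y}|f(k)-\mu_L(k)|\le Y\sum_{j\le Y}\frac{|d(j)|}{j}
\le Y\sum_{j\le Y}|H(j)|\Big(\frac1j+\frac1{j+1}\Big)\le Y(2Y+1)D_L(f).
\]
Take $Y=50n$. If $k$ is squarefree and not divisible by $L$, then
$|\mu_L(k)|=1$. There are at least $Y(1-\sum_p p^{-2}-\frac12)>2n$ such
$k\le Y$, so the left side is at least $n$. Thus $D_L(f)\gg1/n$, and
Proposition~\ref{rep} gives $\Delta^*_\pm(n)\gg1/n$.

\section{An extension property of schemes}\label{sec:ext}

Suppose that $E_f$ is under control on $[0,K)$. We construct a nonnegative
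penalty $E_w$ that absorbs whatever $E_f$ does elsewhere. If the penalty is
small at $x$, then $x$ is congruent to one and the same small integer modulo
most of the $k$ in the support of $f$, counted with weight $|f(k)|$.

\begin{lemma}\label{ext}
Let $K\ge2$ be an integer and $f$ a scheme supported in $[1,K]$. Let $\Q$ be
a finite set of integers $q\ge2$ whose least common multiple $P$ is at least
$K$. There is a scheme $w$ with the following properties.
\begin{enumerate}
\item[(i)] For each $x\ge0$ there is an integer $r$ with $0\le r<K$ and
\[
|E_f(x)-E_f(r)|\le E_w(x).
\]
In particular, $E_w\ge0$.
\item[(ii)] $0\le A(w)\le 2\|f\|K^{-1}\sum_{q\in\Q}\log q$.
\item[(iii)] $w$ is supported in $[1,K\max\Q]$, has at most
$(1+\#\Q)\,\#\supp f$ nonzero weights, and satisfies
$\|w\|\le\|f\|\sum_{q\in\Q}(1+q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\le K$ let $b_k=k\fl{K/k}$, a multiple of $k$ in $(K/2,K]$. Define
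\[
w:=\sum_k|f(k)|\sum_{q\in\Q}\big(\delta_{b_k}-q\,\delta_{qb_k}\big).
\]
Each $\delta_b-q\delta_{qb}$ is a scheme with
$A(\delta_b-q\delta_{qb})=(\log q)/b$. This gives (ii), and (iii) is clear.

For (i) we may assume that $x$ is an integer. The number
$\fl{x/b}-q\fl{x/(qb)}$ is the least nonnegative residue of $\fl{x/b}$ modulo
$q$. Call $k\in\supp f$ \emph{good} if $P$ divides $\fl{x/b_k}$, and
\emph{bad} otherwise. For a bad $k$, some $q\in\Q$ fails to divide
$\fl{x/b_k}$, and so
\begin{equation}\label{pen}
E_w(x)\ge\sum_{k\ \mathrm{bad}}|f(k)|.
\end{equation}
If every $k$ is bad, then $|E_f(x)|\le\|f\|\le E_w(x)$ and we take $r=0$.

Otherwise, let $r$ be the least nonnegative residue of $x$ modulo $P$. For
each good $k$ we can write $x=b_kPj_k+r_k$ with integers $j_k$ and $r_k$,
where $0\le r_k<b_k\le K\le P$. It follows that $r_k=r$. Hence $r<K$, and
$x\equiv r\pmod k$ for every good $k$. By \eqref{frac},
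\[
|E_f(x)-E_f(r)|=\Big|\sum_{k\ \mathrm{bad}}f(k)\big(\{x/k\}-\{r/k\}\big)\Big|
\le\sum_{k\ \mathrm{bad}}|f(k)|,
\]
and (i) follows from \eqref{pen}.
\end{proof}

\section{The M\"obius function can be thinned out}\label{sec:thin}

Write $M(x)=\sum_{k\le x}\mu(k)$. We shall approximate $M$ by a step function
of small total variation. The analytic input is a bound for the oscillation
of $M$ over an arbitrary system of intervals.

We need Littlewood's estimate: if $\Theta<\alpha<1$ and $\nu>0$, then
\begin{equation}\label{little}
1/\zeta(s)\ll_{\alpha,\nu}(1+|\Im s|)^\nu\qquad(\Re s\ge\alpha).
\end{equation}
It is proved in \cite[\S14.2]{T} for $\Theta=1/2$, and the same proof applies
whenever $\Theta<1$. Indeed, the Borel--Carath\'eodory and three circles
theorems give $\log\zeta(s)\ll(\log|\Im s|)^\lambda$ for some $\lambda<1$ when
$\Re s\ge\alpha$ and $|\Im s|$ is large.

\begin{lemma}\label{var}
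Let $\Theta<\sigma<1$ and $X\ge1$. If $(a_i,b_i]$, $1\le i\le R$, are disjoint
subintervals of $(0,X]$, then
\[
\sum_{i\le R}|M(b_i)-M(a_i)|\ll_\sigma R^{1/2}X^\sigma .
\]
\end{lemma}

\begin{proof}
Assume that $X\ge2$ and $R\ge1$. Fix $\alpha\in(\Theta,\sigma)$ and put
$\nu=(\sigma-\alpha)/5$. For integers $k\ge2$ in $(a_i,b_i]$, let
$c(k)=\sgn(M(b_i)-M(a_i))$. Let $c(k)=0$ for all other integers. The sum to
be estimated is $\sum_k\mu(k)c(k)+O(1)$.

Let $h$ be the continuous function that equals $c$ at the integers and is
linear between them. It is supported in $[1,X+1]$, is bounded by $1$, and has
total variation at most $2R$. Two integrations by parts give
\begin{equation}\label{decay}
\begin{split}
\widetilde h(s):=\int_0^\infty h(x)x^{s-1}\,dx
&=\sum_{k\ge1}\frac{c(k+1)-2c(k)+c(k-1)}{s(s+1)}\,k^{s+1}\\
&\ll\frac{X^{\Re s+2}}{|s|^2}\qquad(\alpha\le\Re s\le2).
\end{split}
\end{equation}
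We apply Mellin inversion on $\Re s=2$ and move the contour, using
\eqref{little} and \eqref{decay}. The result is
\begin{equation}\label{inv}
\sum_k\mu(k)c(k)=\frac1{2\pi}\int_{-\infty}^\infty
\frac{\widetilde h(\alpha+it)}{\zeta(\alpha+it)}\,dt .
\end{equation}

Now $\widetilde h(\alpha+it)=\int\Phi(u)e^{itu}\,du$, where
$\Phi(u)=h(e^u)e^{\alpha u}$. We have
$\|\Phi\|_\infty+\|\Phi\|_1\ll X^\alpha$ and $\|\Phi'\|_1\ll RX^\alpha$. Thus,
for $U\ge1$,
\[
\int|\Phi(u+1/U)-\Phi(u)|^2\,du\le\frac2U\|\Phi\|_\infty\|\Phi'\|_1
\ll\frac{RX^{2\alpha}}{U}.
\]
Since $|e^{it/U}-1|\gg1$ for $U\le|t|\le2U$, Plancherel's theorem and
Cauchy's inequality give
\[
\int_{U\le|t|\le2U}|\widetilde h(\alpha+it)|\,dt\ll R^{1/2}X^\alpha .
\]
The same bound holds for the range $|t|\le1$, because
$|\widetilde h(\alpha+it)|\le\|\Phi\|_1$. Summing over dyadic $U$ and using
\eqref{little}, we find that $|t|\le X^4$ contributes
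$O(R^{1/2}X^{\alpha+4\nu}\log X)$ to \eqref{inv}. By \eqref{decay}, the range
$|t|>X^4$ contributes $O(X^{-1+4\nu})=O(1)$. As $\alpha+5\nu=\sigma$, the
lemma follows.
\end{proof}

The next lemma uses the familiar greedy device of recording a function only
when it has moved by more than a prescribed tolerance. We quote the classical
estimate \cite[\S6.2]{MV}
\begin{equation}\label{pnt}
\max_{x\le K}|M(x)|\ll K\exp(-c_0\sqrt{\log K}),
\end{equation}
where $c_0>0$ is absolute.

\begin{lemma}\label{thin}
Let $K\ge2$ be an integer and $0<\eta\le1/2$. There is a function $g$,
supported on $O(\eta^{-1}\log K)$ integers in $[1,K]$, such that
\begin{align}
&\Big|\sum_{k\le x}g(k)-M(x)\Big|\le\eta x\qquad(0\le x\le K),\label{g1}\\
&\|g\|\ll\eta^{-1}K(\log K)\exp(-c_0\sqrt{\log K}),\label{g2}\\
&\|g\|\ll_\sigma\eta^{-1}K^{2\sigma-1}\qquad\text{if }\Theta<\sigma<1.\label{g3}
\end{align}
\end{lemma}

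\begin{proof}
Put $k_0=0$. Given $k_{i-1}$, let $k_i$ be the least integer
$k\in(k_{i-1},K]$ with
\[
|M(k)-M(k_{i-1})|>\eta k,
\]
and stop when there is none. Set $g(k_i)=M(k_i)-M(k_{i-1})$, and let $g$
vanish elsewhere. Then $\sum_{k\le x}g(k)=M(k_i)$ for the largest $k_i\le x$,
so \eqref{g1} holds by construction.

Let $X<2K$ be one of $1,2,4,\dots$. Let $R$ be the number of $k_i$ in
$(X/2,X]$, and let $S$ be the sum of the corresponding $|g(k_i)|$. The
intervals $(k_{i-1},k_i]$ involved are disjoint and lie in $(0,X]$. Hence
\begin{equation}\label{RS}
\tfrac12R\eta X\le S\le X .
\end{equation}
Thus $R\le2/\eta$, which bounds the size of the support. Together with
\eqref{pnt}, this gives \eqref{g2}.

Finally, Lemma~\ref{var} and the first inequality in \eqref{RS} yield
\[
S^2\ll_\sigma RX^{2\sigma}\le2S\eta^{-1}X^{2\sigma-1}.
\]
So $S\ll_\sigma\eta^{-1}X^{2\sigma-1}$. Since $\sigma>1/2$, summation over $X$
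gives \eqref{g3}.
\end{proof}

\section{Proofs of Theorems \ref{upper} and \ref{terms}}\label{sec:upper}

Both theorems come from a single construction.

\begin{lemma}\label{main}
Let $K\ge2$ be an integer, $1/K\le\eta\le1/2$, and $\ell=1+\log K$. Let $g$
be as in Lemma~\ref{thin}, and let $\Q$ be as in Lemma~\ref{ext}, with
$\prod_{q\in\Q}q\le K^3$. Then there are a lower scheme $F_-$ and an upper
scheme $F_+$ of length $K$ whose errors are
\begin{equation}\label{err}
\ll\eta\ell^2+\ell\|g\|/K .
\end{equation}
They are supported in $[1,K\max\Q]$, have $O(\eta^{-1}\ell\,\#\Q)$ nonzero
weights, and satisfy $\|F_\pm\|\ll(\|g\|+\eta\ell K)\sum_{q\in\Q}q$.
\end{lemma}

\begin{proof}
For an integer $r\ge1$ we have
\[
E_g(r)=\sum_{j\le r}\ \sum_{k\le r/j}g(k)
\qquad\text{and}\qquad\sum_{j\le r}M(r/j)=1 .
\]
So \eqref{g1} implies that
\begin{equation}\label{Eg}
|E_g(r)-1|\le\sum_{j\le r}\frac{\eta r}{j}\le\eta\ell r\qquad(1\le r\le K).
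\end{equation}
Define
\[
f_\pm:=g\pm\eta\ell\,\delta_1+c_\pm\delta_K,
\]
where $c_\pm$ is chosen to make $f_\pm$ a scheme. The last term does not
affect $E_{f_\pm}$ on $[0,K)$. Therefore, by \eqref{Eg},
\begin{equation}\label{onesided}
0\le\pm\big(E_{f_\pm}(x)-1\big)\le2\eta\ell x\qquad(1\le x<K).
\end{equation}
Next,
\[
-c_\pm=K\sum_k\frac{g(k)}k\pm\eta\ell K
=E_g(K)+\sum_kg(k)\{K/k\}\pm\eta\ell K .
\]
Using \eqref{Eg} with $r=K$, and $\eta K\ge1$, we get
\begin{equation}\label{norm}
\|f_\pm\|\ll\|g\|+\eta\ell K .
\end{equation}
Proposition~\ref{rep}, \eqref{onesided} and \eqref{norm} now give
\begin{equation}\label{Af}
|A(f_\pm)-1|\le2\eta\ell\log K+\frac{\|f_\pm\|+1}{K}
\ll\eta\ell^2+\frac{\|g\|}K .
\end{equation}

Let $w_\pm$ be the scheme attached to $f_\pm$ by Lemma~\ref{ext}, and put
$F_\pm:=f_\pm\pm w_\pm$. Recall that $E_{f_\pm}(0)=0$. By
Lemma~\ref{ext}(i) and \eqref{onesided}, for every $x\ge0$ there are integers
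$r,r'\in[0,K)$ such that
\[
E_{F_-}(x)\le E_{f_-}(r)\le1,\qquad E_{F_+}(x)\ge E_{f_+}(r')\ge0 .
\]
Moreover, $E_{F_+}\ge E_{f_+}\ge1$ on $[1,K)$. Thus $F_-$ is a lower scheme
and $F_+$ is an upper scheme of length $K$.

By Lemma~\ref{ext}(ii) and \eqref{norm},
$A(w_\pm)\ll\eta\ell^2+\ell\|g\|/K$. With \eqref{Af}, this bounds
$|A(F_\pm)-1|$ by the right side of \eqref{err}. The factor $K/(K-1)$ in the
error of $F_+$ is harmless, since $1/K\le\eta$. The remaining assertions
follow from Lemma~\ref{ext}(iii) and \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $N$ is large. Let $\Q$ be the shortest initial segment of
the primes whose product is at least $K$. Chebyshev's estimates give
$\max\Q\le C_1\log K$ with an absolute constant $C_1$, so the product is at
most $K^3$ for large $K$. With $K=\fl{N/(C_1\log N)}$, the schemes of
Lemma~\ref{main} are supported in $[1,N]$.

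First take $\eta=\exp(-\frac12c_0\sqrt{\log K})$. By \eqref{g2}, the bound
\eqref{err} is $O(\eta\ell^2)$. This proves the second assertion, and also
the first when $\Theta=1$.

If $\Theta<1$, fix $\sigma\in(\Theta,1)$ and take $\eta=K^{\sigma-1}$. Then
$\|g\|\ll_\sigma K^\sigma$ by \eqref{g3}, and \eqref{err} is
\[
\ll_\sigma K^{\sigma-1}\ell^2\ll N^{\sigma-1}(\log N)^3 .
\]
As $\sigma$ may be taken arbitrarily close to $\Theta$, the proof is complete.
\end{proof}

\begin{remark}
The schemes just constructed for $\Theta<1$ satisfy
$\|F_\pm\|\ll_\sigma N^\sigma(\log N)^3$. Taking $N=\fl x$ in \eqref{cheb},
and noting that $\psi(x/K)\ll\log x$, we recover
$\psi(x)=x+O_\eps(x^{\Theta+\eps})$. This is not a new proof, since
\eqref{little} was used. It shows that Chebyshev's method, with a scheme
adapted to $x$, attains the true exponent in the prime number theorem.
\end{remark}

\begin{proof}[Proof of Theorem \ref{terms}]
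The lower bound was proved in the introduction. For the upper bound, let $n$
be large and take $\Q=\{K\}$ and $\eta=C_2\ell/n$. If the absolute constant
$C_2$ is large enough, the schemes of Lemma~\ref{main} have at most $n$
nonzero weights. Their errors are
\[
\ll\ell^3/n+\ell\|g\|/K .
\]
Choose $K=\lceil\exp((2c_0^{-1}\log n)^2)\rceil$. Then $\ell\ll(\log n)^2$,
and $\|g\|/K\ll1/n$ by \eqref{g2}. If $\Theta<1$, fix $\sigma\in(\Theta,1)$
and choose instead $K=\lceil n^{1/(1-\sigma)}\rceil$. Then
$\ell\ll_\sigma\log n$, and $\|g\|/K\ll_\sigma1/n$ by \eqref{g3}. In both
cases $1/K\le\eta\le1/2$ for large $n$, and the stated bounds follow.
\end{proof}

\section{Analysis of schemes supported in $[1,N]$}\label{sec:lower}

The restriction $k\le N$ means that $E_f$ has no nonzero frequency smaller
than $1/N$ in absolute value. Write
$\widehat v(\xi)=\int v(x)e^{-2\pi i\xi x}\,dx$. Suppose that $v$ is odd and
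integrable, and that $\widehat v$ vanishes outside $[-\frac12,\frac12]$. Then
\begin{equation}\label{orth}
\int_0^\infty v(x/N)\big(\tfrac12-\{x/k\}\big)\,dx=0\qquad(1\le k\le N).
\end{equation}
Indeed, the series $\frac12-\{y\}=\sum_{j\ge1}(\pi j)^{-1}\sin2\pi jy$
converges boundedly almost everywhere, and its $j$th term contributes a
multiple of $\widehat v(jN/k)=0$.

Fix an even Schwartz function $\phi$ such that $\widehat\phi\ge0$,
$\widehat\phi(0)=1$, and $\widehat\phi$ vanishes outside
$[-\frac12,\frac12]$. Then $\phi(0)>0$, and \eqref{orth} applies to $v=\phi'$.

The quantity $D_L(f)$ is an $L^1$ analogue of the distance in the
Nyman--Beurling criterion \cite{Be}. In the $L^2$ setting, B\'aez-Duarte,
Balazard, Landreau and Saias \cite{BBLS} and Burnol \cite{Bu} obtained lower
bounds from vectors attached to the zeros and orthogonal to all admissible
dilates. We follow the same plan, with a test function suited to $L^1$.

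\begin{lemma}\label{test}
Let $\rho$, $\beta$ and $m$ be as in Theorem~\ref{lower}, and put
$\lambda(x)=x^{-\rho-1}(\log x)^{m-1}$ for $x>0$. There is an odd integrable
function $\kappa$, with $\widehat\kappa$ vanishing outside
$[-\frac12,\frac12]$, such that
\[
\int_0^\infty\kappa(x)\,dx=0\qquad\text{and}\qquad
|\lambda(x)-\kappa(x)|\ll_\rho x^{-2}\quad(x>0).
\]
\end{lemma}

\begin{proof}
Let $u(x)=\sgn(x)\lambda(|x|)$ for $|x|\ge1$, and $u(x)=0$ otherwise. Since
$\beta>0$, the function $u$ is bounded and integrable, and
$u'(x)\ll_\rho x^{-2}$ for $x>1$. Put
\[
\kappa(x):=\int u(x-y)\phi(y)\,dy+b\,\phi'(x).
\]
Because $\int_0^\infty\phi'=-\phi(0)\ne0$, we can choose the constant $b$ so
that $\int_0^\infty\kappa=0$. The function $\kappa$ is odd, bounded and
integrable, and $\widehat\kappa$ has the required support.

For $0<x\le2$, both $\kappa(x)$ and $\lambda(x)$ are $O_\rho(x^{-2})$, since
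$\beta<1$. For $x>2$,
\[
\kappa(x)-\lambda(x)=\int\big(u(x-y)-u(x)\big)\phi(y)\,dy+b\,\phi'(x).
\]
When $|y|\le x/2$ we have $u(x-y)-u(x)\ll_\rho|y|x^{-2}$. The range
$|y|>x/2$ and the last term are $O_\rho(x^{-2})$ by the rapid decay of $\phi$
and $\phi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Define
\[
W(x):=N^{-\rho-1}\big(\lambda(x/N)-\kappa(x/N)\big)
=x^{-\rho-1}\Big(\log\frac xN\Big)^{m-1}-N^{-\rho-1}\kappa(x/N).
\]
By Lemma~\ref{test}, $|W(x)|\ll_\rho N^{1-\beta}x^{-2}$.

Differentiating \eqref{mellin} at $s=\rho$ shows that
\[
\int_1^\infty E_f(x)x^{-\rho-1}(\log x)^j\,dx=0\qquad(0\le j<m).
\]
Also $\int_0^\infty E_f(x)\kappa(x/N)\,dx=0$, by \eqref{frac}, \eqref{orth} and
$\int_0^\infty\kappa=0$. As $E_f$ vanishes on $[0,1)$, we conclude that
$\int_1^\infty E_f(x)W(x)\,dx=0$. Therefore
\begin{equation}\label{dual}
\Big|\int_1^LW(x)\,dx\Big|
=\Big|\int_1^\infty\big(\chi_L(x)-E_f(x)\big)W(x)\,dx\Big|
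\ll_\rho N^{1-\beta}D_L(f).
\end{equation}
On the other hand, expand $(\log x-\log N)^{m-1}$ by the binomial theorem.
The term of $W$ involving $\kappa$ contributes $O_\rho(N^{-\beta})$, and so
\[
\int_1^LW(x)\,dx=(-\log N)^{m-1}\,\frac{1-L^{-\rho}}{\rho}
+O_\rho\big((\log N)^{m-2}\big)
\]
uniformly in $L$, where $L^{-\rho}=0$ if $L=\infty$. Since
$|1-L^{-\rho}|\ge1-2^{-\beta}$, the theorem follows from \eqref{dual}.
\end{proof}

Corollary~\ref{cor} follows from Proposition~\ref{rep} and
Theorems~\ref{upper} and~\ref{lower}, on taking zeros with $\beta\ge1/2$ and
$\beta$ arbitrarily close to $\Theta$.

Our last proof uses the reflection symmetry of $E_f$, which is familiar from
the study of integral factorial ratios (cf.\ \cite{BB}).

\begin{proof}[Proof of Theorem \ref{trunc}]
Let $V=1-E_f$ for a lower scheme and $V=E_f$ for an upper scheme. Then $V$ is
periodic and nonnegative. By \eqref{frac},
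\[
V(x)=\overline V\mp\sum_kf(k)\big(\tfrac12-\{x/k\}\big)
\]
for some constant $\overline V$. For nonintegral $x$ this gives
$V(x)+V(-x)=2\overline V$. As $V(x)$ depends only on $\fl x$, we have
$0\le V\le2\overline V$ everywhere.

Next, \eqref{orth} with $v=\phi'$ shows that
\[
\int_0^\infty V(x)\phi'(x/N)\,dx=-N\phi(0)\overline V .
\]
For $x\ge0$ we have $V\le1+|E_f-\chi_L|$, where $L=\infty$ for a lower
scheme. Since $\phi'(y)\ll\min(1,y^{-2})$, the integral is
$O(N+N^2D_L(f))$. By Proposition~\ref{rep}, $\overline V\ll1+N\Delta$.

Finally, a prime $p\in(N/2,N]$ divides no other integer $k\le N$. Given any
set $\mathcal S$ of such primes, the Chinese remainder theorem supplies an
integer $x$ with $x\equiv-1\pmod p$ for $p\in\mathcal S$ and
$x\equiv0\pmod k$ for all other $k\le N$. Then
$E_f(x)=-\sum_{p\in\mathcal S}f(p)(1-1/p)$. Take for $\mathcal S$ first the
primes with $f(p)>0$ and then those with $f(p)<0$. Subtracting, we find that
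\[
\frac12\sum_{N/2<p\le N}|f(p)|\le\max E_f-\min E_f\le2\overline V
\ll1+N\Delta .
\]
The last assertion of the theorem follows because $(N/2,N)$ contains
$\gg N/\log N$ primes.
\end{proof}

\begin{remark}
Our results determine exponents, but not exact orders of magnitude. Replacing
the factor $N^{o(1)}$ in Corollary~\ref{cor} by a power of $\log N$ would
require information beyond the location of the zeros: by
Theorem~\ref{lower}, a bound $\Delta_\pm(N)\ll N^{-1/2}(\log N)^C$ forces every
nontrivial zero to have multiplicity at most $C+1$. We do not know whether
$\Delta^*_\pm(n)\ll1/n$. Also, our lower bounds concern a single application
of \eqref{cheb}. They do not limit Sylvester's iteration, which feeds earlier
estimates for $\psi$ back into that identity.
\end{remark}

\end{document}
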